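\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\def\R{{\mathbb R}}
\def\e{\epsilon}
\def\l{\lambda}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\distb}{Dist_b}

\begin{document}
\title[Partial transport under motion of the data]{Dynamics of Optimal Partial Transport under Motion of the Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In optimal partial transport, a free boundary separates the mass that moves from the mass that stays. D\'avila and Kim estimated its motion as the transported mass or the cost cap increases. We study its motion when the distributions themselves change, so that monotonicity is no longer available. For densities bounded above and below on separated Lipschitz domains, we show that displacing each particle by at most $\e$ changes the active regions by a volume $O(\e)$ and moves the free boundaries by $O(\e\log(1/\e))$, uniformly. The perturbed measures are arbitrary and may be discrete. The logarithm can be dropped when the potentials are $C^{1,\alpha}$. It is necessary in the version of the theorem that allows a fixed singular target. The proof rests on an exponential integrability estimate for differences of Kantorovich potentials, valid for every $C^{1,1}$ cost. It gives the same uniform rate in classical optimal transport, with no convexity, twist or curvature assumption.
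\end{abstract}
\maketitle

\section{Introduction}

Suppose that a prescribed portion of one mass distribution must be matched with another at least cost. This is the \emph{optimal partial transport} problem of Caffarelli and McCann \cite{CM}. Its solution divides each distribution into an active and an inactive region, which meet along a free boundary. The regularity of this boundary was studied in \cite{CM,Fi,In,CLW}. D\'avila and Kim \cite{DK} asked how fast it moves. Keeping the distributions fixed, they proved H\"older bounds in the transported mass $m$ and Lipschitz bounds in the cost cap $\l$. Their arguments use the fact that the active regions and the potentials grow with these parameters.

In this paper we let the distributions move. Each particle may be displaced by a distance at most $\e$, in any direction. This covers the flow of a bounded velocity field, a deformation of the domains, and the replacement of a density by a grid or a random sample. The free boundary may now advance in one place and retreat in another, and no regularity is assumed of the transport maps, which can be discontinuous on nonconvex domains. We show that the free boundary nevertheless moves by at most $C\e\log(1/\e)$, and sweeps a volume at most $C\e$ (see Theorem~\ref{th: main} for precise statements). An example with a discrete target shows that this modulus is optimal, so free boundaries do not in general have a uniformly bounded speed.

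Our main tool is an estimate for the potentials (Theorem~\ref{th: pot}). If $u$ is the difference of the two potentials, then $e^{|u|/K\e}$ is bounded in $W^{1,1}$ for a fixed constant $K$. The proof uses only two derivatives of the cost, and it applies equally when all the mass is transported. Thus Kantorovich potentials are stable in the uniform norm at the rate $\e\log(1/\e)$ for every $C^{1,1}$ cost. For Brenier potentials between convex domains the rate improves to $\e$ (Corollary~\ref{cor: convex}). To our knowledge these uniform estimates are new also in the classical problem. We compare them with earlier work in Section~\ref{ss: earlier}.

\subsection*{Organization of the paper:}
Section~\ref{S: two} recalls the two formulations of the problem. Section~\ref{S: pre} gives the assumptions and discusses earlier results, and Section~\ref{S: main} states ours. The estimate for the potentials is proved in Section~\ref{S: pot} and applied to the free boundary in Section~\ref{S: free}. Section~\ref{S: regular} removes the logarithm for regular potentials, and Section~\ref{S: example} contains the example.

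\section{Two formulations of optimal partial transport}\label{S: two}

\subsection{Notation}
\begin{enumerate}[\bf 1.]
\item {\bf Distributions:} $\mu,\nu$ are compactly supported probability measures on $\R^n$.
\item {\bf Plans:} $\Gamma_\le(\mu,\nu)$ is the set of nonnegative measures $\gamma$ on $\R^n\times\R^n$ whose marginals satisfy $\gamma^x\le\mu$ and $\gamma^y\le\nu$.
\item {\bf Size of a perturbation:} $W_\infty(\mu,\mu')$ is the least $\e$ for which some coupling of $\mu$ and $\mu'$ is concentrated on $\{|x-x'|\le\e\}$. The supports are then within Hausdorff distance $\e$.
\end{enumerate}

\subsection{Two formulations}
Let $c$ be a continuous cost. The \emph{$m$-problem} is to minimize $\int c\,d\gamma$ among plans in $\Gamma_\le(\mu,\nu)$ of mass $m\in(0,1]$. The \emph{$\l$-problem} is to minimize $\int(c-\l)\,d\gamma$ over all of $\Gamma_\le(\mu,\nu)$. They have the same optimality conditions.

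\begin{definition}\label{def: sol}
A \emph{solution} for $(\mu,\nu)$ consists of a plan $\gamma\in\Gamma_\le(\mu,\nu)$, a number $\l$, and continuous functions $a,b\ge0$ on $\spt\mu$, $\spt\nu$ respectively, such that
\begin{gather*}
a(x)+b(y)+c(x,y)\ge\l,\quad\text{with equality $\gamma$-a.e.},\\
a=0\quad(\mu-\gamma^x)\text{-a.e.},\qquad b=0\quad(\nu-\gamma^y)\text{-a.e.}
\end{gather*}
\end{definition}

The plan of a solution minimizes the $\l$-problem, and the $m$-problem for its own mass. Conversely, every minimizer of either problem is the plan of a solution; see \cite[Section 2]{CM}. For the $\l$-problem this is Kantorovich duality for the cost $\min\{c,\l\}$ (compare \cite[Proposition 2.2]{DK}). For the $m$-problem with $m<1$, take for $\l$ a subgradient of the minimal cost, which is convex in $m$. For $m=1$, the functions $-a,-b$ are Kantorovich potentials, up to constants. Solutions need not be unique, and our estimates hold for all of them.

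\section{Preliminaries, assumptions, and further notation}\label{S: pre}

We compare a reference solution $(\gamma_0,a_0,b_0,\l_0)$ for $(\mu_0,\nu_0)$ with a solution $(\gamma_1,a_1,b_1,\l_1)$ for $(\mu_1,\nu_1)$. The mass of $\gamma_i$ is $m_i$.

\begin{assumption}\label{as: main}\
\begin{enumerate}[\bf 1.]
\item {\bf (cost)} $c\in C^{1,1}_{loc}(\R^n\times\R^n)$. We fix a closed ball $B$ containing the $2$-neighbourhood of $\spt\mu_0\cup\spt\nu_0$, and $L\ge1$ with $|\nabla c|,|D^2c|\le L$ on $B\times B$.
\item {\bf (source)} $\mu_0=f1_\Omega\,dx$, where $\Omega$ is a bounded connected Lipschitz domain and $0<\beta_1\le f\le\beta_2$.
\item {\bf (target)} One of the following holds:
\begin{enumerate}[(a)]
\item $\nu_0=g1_\Lambda\,dy$, where $\Lambda$ is a bounded connected Lipschitz domain and $\beta_1\le g\le\beta_2$;
\item $\nu_0$ is arbitrary, and $\nu_1=\nu_0$.
\end{enumerate}
\item {\bf (perturbation)} $W_\infty(\mu_0,\mu_1)\le\e$ and $W_\infty(\nu_0,\nu_1)\le\e$.
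\item {\bf (parameter)} Fix $\theta\in(0,\frac12]$. Either $m_0,m_1\in[\theta,1-\theta]$ and one of the equalities $m_0=m_1$, $\l_0=\l_1$ holds (\emph{partial transport}), or $m_0=m_1=1$ (\emph{full transport}).
\end{enumerate}
\end{assumption}

For statements about free boundaries we also use the setting of \cite{CM,DK}.

\begin{assumption}[Separation]\label{as: sep}
The transport is partial, $c(x,y)=\frac12|x-y|^2$, and there are a unit vector $e$ and $\delta>0$ with $(y-x)\cdot e\ge\delta$ for all $x\in\Omega$, $y\in\spt\nu_0$.
\end{assumption}

\subsection{Potential functions and active regions}
For points of $B$, put
\begin{equation}\label{eq: phi}
\begin{aligned}
\varphi_i(x)&=\max_{y\in\spt\nu_i}\big(\l_i-c(x,y)-b_i(y)\big),\\
\psi_i(y)&=\max_{x\in\spt\mu_i}\big(\l_i-c(x,y)-a_i(x)\big).
\end{aligned}
\end{equation}
By Definition~\ref{def: sol}, $a_i\ge(\varphi_i)_+$ on $\spt\mu_i$. Equality holds $\mu_i$-a.e., hence on $\spt\mu_i$ by continuity. We therefore extend the potentials to $B$ by
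\[
a_i=(\varphi_i)_+,\qquad b_i=(\psi_i)_+ .
\]
All these functions are $L$-Lipschitz and $L$-semiconvex, that is, convex after adding $\frac L2|\cdot|^2$. Also $\varphi_i(x)=a_i(x)$ and $\psi_i(y)=b_i(y)$ for $\gamma_i$-a.e.\ $(x,y)$. In particular, all mass in $\{\varphi_i>0\}$ is transported, and no mass in $\{\varphi_i<0\}$ is.

In full transport we may add constants to $a_i$ and $b_i$, adjusting $\l_i$. We do this so that $\varphi_i,\psi_i\ge1$ on $B$, so that $0$ is a $\mu_0$-median of $a_1-a_0$, and so that $0$ is a $\nu_0$-median of $b_1-b_0$.

\begin{definition}
Under Assumption~\ref{as: sep}, the \emph{active regions}, the \emph{free boundaries} and the \emph{transport maps} are
\[
A_i=\Omega\cap\{\varphi_i>0\},\qquad F_i=\Omega\cap\{\varphi_i=0\},\qquad T_i(x)=x+\nabla\varphi_i(x).
\]
Following \cite{DK}, we set
\[
\distb(F_0,F_1)=\inf\{t\ |\ F_j\subset N_t(F_i\cup\partial\Omega),\ i,j=0,1\},
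\]
where $N_t$ denotes the $t$-neighbourhood.
\end{definition}

If $\e\le\delta/2$, formula \eqref{eq: phi} gives
\begin{equation}\label{eq: slope}
\partial_e\varphi_i\ge\delta/2\quad\text{on the convex hull of }\Omega .
\end{equation}
So $F_i=\Omega\cap\partial A_i$ lies on a Lipschitz graph, and Fubini's theorem gives
\begin{equation}\label{eq: strip}
|\Omega\cap\{|\varphi_i|\le s\}|\le Cs\qquad\text{for all }s>0 .
\end{equation}

\subsection{Earlier stability results}\label{ss: earlier}
The quantitative stability of classical optimal transport has mostly been studied in $L^2$ norms. H\"older estimates were proved by Berman \cite{Be}, Li and Nochetto \cite{LN}, Delalande and M\'erigot \cite{DM}, and Letrouit and M\'erigot \cite{LM}. For the quadratic cost and a fixed uniform source on a convex body, the potential is now known to be Lipschitz in the target, from $W_2$ to $L^2$; see \cite{OA}, and Letrouit and Manole \cite{LMa}, who also treat classes of log-concave sources. But for a Lipschitz function, an $L^2$ bound of order $\e$ gives only a uniform bound of order $\e^{2/(n+2)}$. Han and Zhu \cite{HZ} determine when the $W_2$ projection under a density cap, which is a one-sided partial transport problem, is nonexpansive. This controls the active measure in a weak metric.

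Uniform estimates have been obtained through the regularity theory of the linearized Monge--Amp\`ere equation, as in the work of Loeper \cite{Lo}. Recently Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} proved in this way that solutions of the Monge--Amp\`ere equation depend in a Lipschitz manner, in H\"older norm, on perturbations of the density that are divergences of bounded fields. That theory is not available under Assumption~\ref{as: main}.

Several ideas below come from earlier work. The point at infinity is from \cite{CM}. The use of a duality gap to control transport maps appears in \cite{LN}, and integral bounds on the oscillation of the gradient of a convex function appear in \cite{CDM}. Ford \cite{Fo} and Wang and Wang \cite{WW} use ideas of this kind to prove H\"older stability of plans and maps. Nonlinear test functions and the iteration in Section~\ref{S: regular} go back to Moser \cite{Mo}. The new step here is to weight the duality gap exponentially in the difference of the potentials, in such a way that the error terms can be absorbed.

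\section{Main results}\label{S: main}

\begin{definition}[Notation $\lesssim$]
We write $s\lesssim t$ for $s\le Ct$. The constant $C$ depends only on $n,\Omega,\beta_1,\beta_2,L,\theta$, on $\Lambda$ in case (a), and on $\delta$ under Assumption~\ref{as: sep}. When we assume $\varphi_0,\psi_0\in C^{1,\alpha}(B)$, it also depends on $\alpha$ and on the $C^\alpha$ norms of their gradients. Throughout, $\e>0$ is small in terms of the same quantities.
\end{definition}

\subsection{Main question}
\begin{question}
If the particles of $\mu$ and $\nu$ move with bounded speed, does the free boundary move with bounded speed?
\end{question}

\subsection{Main results}
The answer is yes on average, and yes up to a logarithm at each point.

\begin{theorem}[Motion of the free boundary]\label{th: main}
Under Assumptions~\ref{as: main} and~\ref{as: sep}, the following hold.
\begin{enumerate}[1.]
\item {\bf (Uniform bound)}
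\[
\distb(F_0,F_1)\lesssim\e\log(1/\e).
\]
\item {\bf (Lipschitz bound of the swept volume)} $|A_0\triangle A_1|\lesssim\e$. More precisely, for all $t\ge0$,
\[
\big|\{x\in A_0\triangle A_1\ |\ \dist(x,F_0\cup\partial\Omega)>t\}\big|\le C\e\, e^{-t/(C\e)} .
\]
\item {\bf (Lipschitz bound of the maps)} $\int_{A_0\cap A_1}|T_1-T_0|\,dx\lesssim\e$.
\item {\bf (Finite speed for regular potentials)} In case {\rm(a)}, if $\varphi_0,\psi_0\in C^{1,\alpha}(B)$ for some $\alpha\in(0,1]$, then $\distb(F_0,F_1)\lesssim\e$.
\item {\bf (Necessity of the logarithm)} There is a sequence of examples of case {\rm(b)} in $\R^3$, with $\e\to0$ and with $\Omega,B,\beta_1,\beta_2,L,\theta,\delta$ fixed, for which $m_0=m_1$, $\l_0=\l_1$ and
\[
\distb(F_0,F_1)\ge C^{-1}\e\log(1/\e).
\]
\end{enumerate}
\end{theorem}

In case (a) the hypotheses are symmetric, so assertions 1--4 also hold in $\Lambda$. Translating both measures shows that the order $\e$ in assertions 2 and 4 cannot be improved. Assertions 1--4 follow from the next theorem, in which the cost is general.

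\begin{theorem}[Stability of the potentials]\label{th: pot}
Under Assumption~\ref{as: main}, let $u=a_1-a_0$.
\begin{enumerate}[1.]
\item {\bf (Exponential integrability)} There is a constant $K\lesssim1$ such that
\[
\int_\Omega e^{|u|/K\e}\Big(1+\frac{|\nabla u|}{\e}\Big)dx\lesssim1 .
\]
\item {\bf (Uniform bound)} $\|u\|_{L^\infty(\Omega)}\lesssim\e\log(1/\e)$.
\item {\bf (Both potentials and the cost cap)} In case {\rm(a)}, the same bounds hold for $b_1-b_0$ on $\Lambda$. Moreover $|\l_1-\l_0|\lesssim\e$ and
\begin{equation}\label{eq: global}
\|\varphi_1-\varphi_0\|_{L^\infty(B)}+\|\psi_1-\psi_0\|_{L^\infty(B)}\lesssim\e\log(1/\e).
\end{equation}
\item {\bf (Lipschitz bound)} In case {\rm(a)}, suppose that $\varphi_0,\psi_0\in C^{1,\alpha}(B)$, and that either the transport is full or Assumption~\ref{as: sep} holds. Then \eqref{eq: global} holds without the logarithm.
\end{enumerate}
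\end{theorem}

\begin{corollary}[Brenier potentials on convex domains]\label{cor: convex}
Let $\mu_0,\nu_0$ have densities bounded above and below on bounded convex domains $\Omega,\Lambda$. Let $\mu_1,\nu_1$ be any probability measures within $W_\infty$-distance $\e$ of them. Then the Kantorovich potentials for the quadratic cost, extended by \eqref{eq: phi}, differ on $B$ by at most $C\e$, up to additive constants.
\end{corollary}

\begin{corollary}[Grids and samples]\label{cor: discrete}
Under Assumptions~\ref{as: main}, case {\rm(a)}, and~\ref{as: sep}, the plan $\gamma_1$ transports all the mass of $\mu_1$ in $\{\varphi_0>C\e\log(1/\e)\}$ and none in $\{\varphi_0<-C\e\log(1/\e)\}$. Moreover,
\[
\big\|\gamma_1^x-1_{\{\varphi_0>0\}}\mu_1\big\|_{TV}\lesssim\e .
\]
\end{corollary}

If $\mu_1,\nu_1$ are obtained by collecting the mass in each cube of a grid of mesh $h$ at a point of that cube, then $\e=\sqrt n\,h$ is admissible. So the discrete linear program locates the free boundary to within $Ch\log(1/h)$. If they are empirical measures of $N$ independent samples, then by \cite[Theorem 1.1]{GS}, with probability tending to one, we may take $\e=C(\log N/N)^{1/n}$ for $n\ge3$ and $\e=C(\log N)^{3/4}N^{-1/2}$ for $n=2$.

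\begin{remark}
The example in assertion 5 has a discrete target. We do not know whether the logarithm is needed in case (a). For partial transport between separated strictly convex domains, $\varphi_0$ and $\psi_0$ are $C^1$ by \cite{CM}. The global H\"older continuity of their gradients is a hypothesis in assertion 4, and we do not prove it here.
\end{remark}

\section{Stability of the potential functions: Proof of Theorem~\ref{th: pot}, assertions 1--3}\label{S: pot}

\subsection{An integral bound for Taylor remainders}
If $h$ is differentiable at $x$, put
\[
S[h](x)=\e^2+\sup_{|z|\le2\e}\big|h(x+z)-h(x)-z\cdot\nabla h(x)\big| .
\]
For $L$-Lipschitz $h$ we have $S[h]\lesssim\e$. For semiconvex $h$, the remainder is of order $\e^2$ on average.

\begin{lemma}\label{lem: taylor}
Let $h$ be $L$-semiconvex on $B$. Suppose that on $N_{4\e}(\Omega)$ we have $h=h'+h''$ with $|\nabla h'|\le\omega$ and $|D^2h''|\le M$, where $M\ge1$. Then, for every Lipschitz function $w\ge0$,
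\[
\int_\Omega w\,S[h]\,dx\lesssim\e^2\big(\omega\|w\|_{W^{1,1}(\Omega)}+M\|w\|_{L^1(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
The function $z\mapsto h(x+z)-h(x)-z\cdot\nabla h(x)+\frac L2|z|^2$ is convex and nonnegative. Its supremum on $B_{2\e}$ is thus at most $2^n$ times its mean on $B_{4\e}$. Hence
\[
S[h](x)\le C\e^2+\frac{2^{n-1}}{|B_{4\e}|}\int_{B_{4\e}}\big(h(x+z)+h(x-z)-2h(x)\big)dz .
\]
The contribution of $h''$ to the last term is at most $CM\e^2$. For $h'$, let $W=w1_\Omega$. A change of variables gives
\begin{align*}
&\int W(x)\big(h'(x+z)+h'(x-z)-2h'(x)\big)dx\\
&\qquad=\int\big(W(x)-W(x+z)\big)\big(h'(x+z)-h'(x)\big)dx\le\omega|z|^2\,|DW|(\R^n).
\end{align*}
Finally, $|DW|(\R^n)\lesssim\|w\|_{W^{1,1}(\Omega)}$ by the trace inequality.
\end{proof}

The same lemma holds on $\Lambda$. In this section we use it with $h''=0$ and $\omega=M=L$.

\subsection{Comparing the two solutions}\label{ss: compare}
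We need perturbed potentials that satisfy the dual constraint near the reference supports. Let $X$ be the closed $3\e$-neighbourhood of $\Omega$, and put
\[
\psi^\sharp(y)=\max_{x\in X}\big(\l_1-c(x,y)-a_1(x)\big),\qquad b^\sharp=(\psi^\sharp)_+ .
\]
These functions are $L$-Lipschitz and $L$-semiconvex. The set $\spt\mu_1$ is contained in $X$ and is $4\e$-dense in it. Also $\psi^\sharp\le b_1$ on $\spt\nu_1$, since $a_1\ge\varphi_1$. Therefore
\begin{equation}\label{eq: sharp}
\psi_1\le\psi^\sharp\le\psi_1+8L\e\ \text{ on }B,\qquad b^\sharp=b_1\ \text{ on }\spt\nu_1 .
\end{equation}
Define
\begin{align*}
D_0(x,y)&=a_0(x)+b_0(y)+c(x,y)-\l_0,\\
D(x,y)&=a_1(x)+b^\sharp(y)+c(x,y)-\l_1 .
\end{align*}
Then $D_0\ge0$ on $\overline\Omega\times\spt\nu_0$ and $D\ge0$ on $X\times B$.

As in \cite{CM}, we match the untransported mass with an extra point $\infty$:
\[
\hat\gamma_i=\gamma_i+(\mu_i-\gamma_i^x)\otimes\delta_\infty+\delta_\infty\otimes(\nu_i-\gamma_i^y).
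\]
The pair $(\infty,\infty)$ is never used. Set
\[
D_0(x,\infty)=a_0(x),\quad D_0(\infty,y)=b_0(y),\quad D(x,\infty)=a_1(x),\quad D(\infty,y)=b^\sharp(y).
\]
Then $D_0=0$ holds $\hat\gamma_0$-a.e., and $D=0$ holds $\hat\gamma_1$-a.e. With $\kappa=\l_1-\l_0$, put
\[
u=a_1-a_0,\qquad v=b_0-b^\sharp+\kappa,\qquad u(\infty)=\kappa,\qquad v(\infty)=0 .
\]
For all pairs under consideration,
\begin{equation}\label{eq: uv}
u(x)-v(y)=D(x,y)-D_0(x,y).
\end{equation}

Next we carry $\hat\gamma_1$ back to the reference measures. Choose couplings of $(\mu_0,\mu_1)$ and $(\nu_0,\nu_1)$ that move points by at most $\e$; in case (b), take the diagonal coupling for the target. Glue them to $\hat\gamma_1$, leaving $\infty$ fixed. This gives a measure on quadruples $(x,\tilde x,\tilde y,y)$, with $(\tilde x,\tilde y)$ distributed as $\hat\gamma_1$. Let $\hat\gamma'$ be the distribution of $(x,y)$. Its marginals are
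\[
\mu_0+(1-m_1)\delta_\infty\quad\text{and}\quad\nu_0+(1-m_1)\delta_\infty .
\]
Its restriction $\gamma'$ to finite pairs belongs to $\Gamma_\le(\mu_0,\nu_0)$ and has mass $m_1$.

Write $S=S[a_1](x)$ and $\bar S=S[b^\sharp](y)$. By convention these vanish at $\infty$, and $\bar S=0$ in case (b).

\begin{lemma}\label{lem: pointwise}
\begin{enumerate}[(i)]
\item For $\hat\gamma_0$-a.e.\ $(x,y)$ we have $u(x)-v(y)=D(x,y)\ge0$, and
\begin{align*}
\e|\nabla u(x)|&\le D(x,y)+CS&&\text{if }x\ne\infty,\\
\e|\nabla v(y)|&\le D(x,y)+C\bar S&&\text{if $y\ne\infty$, in case {\rm(a)}}.
\end{align*}
\item For $\hat\gamma'$-a.e.\ $(x,y)$ we have $u(x)-v(y)\le C(S+\bar S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is \eqref{eq: uv}. If $x\neq\infty$, we may assume that $x\in\Omega$ is a point of differentiability of $a_0$ and $a_1$, since $\mu_0$ is absolutely continuous. The function $D_0(\cdot,y)$ has a minimum at $x$, so $\nabla_xD(x,y)=\nabla u(x)$. Hence, for $|z|\le\e$,
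\[
0\le D(x+z,y)\le D(x,y)+z\cdot\nabla u(x)+CS .
\]
Take $z$ of length $\e$ opposite to $\nabla u(x)$. The estimate for $v$ is proved in the same way.

(ii) By \eqref{eq: uv} it suffices to bound $D(x,y)$. We have $D(\tilde x,\tilde y)=0$. If $x\ne\infty$, then $2\tilde x-x\in X$, so
\begin{equation}\label{eq: reflect}
D(x,\tilde y)\le D(x,\tilde y)-2D(\tilde x,\tilde y)+D(2\tilde x-x,\tilde y)\le CS .
\end{equation}
Here we expanded $a_1$ around $x$; the affine terms cancel in the second difference. Similarly $D(\tilde x,y)\le C\bar S$ if $y\ne\infty$ in case (a). This proves (ii) when $x=\tilde x$ or $y=\tilde y$, which covers the pairs containing $\infty$ and case (b). For the remaining pairs, the bound on the mixed derivatives of $c$ gives
\[
D(x,y)\le D(x,\tilde y)+D(\tilde x,y)-D(\tilde x,\tilde y)+L\e^2\le C(S+\bar S).\qedhere
\]
\end{proof}

\subsection{A reverse Poincar\'e inequality}
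Fix a sign $\pm$ and $\tau>0$, and let
\[
w=e^{\pm u/\tau},\qquad\bar w=e^{\pm v/\tau}.
\]
Norms of $w$ are taken on $\Omega$, and norms of $\bar w$ on $\Lambda$.

\begin{proposition}\label{prop: reverse}
If $\tau\ge C\e$, then
\begin{equation}\label{eq: reverse}
\|\nabla w\|_{L^1}+\|\nabla\bar w\|_{L^1}\lesssim\frac\e\tau\big(\|w\|_{L^1}+\|\bar w\|_{L^1}\big).
\end{equation}
In case {\rm(b)} the terms containing $\bar w$ are omitted.
\end{proposition}

\begin{proof}
The marginals of $\hat\gamma_0$ and $\hat\gamma'$ differ by $(m_1-m_0)\delta_\infty$. Either $m_0=m_1$, or else $\kappa=0$ and $w(\infty)=\bar w(\infty)$. In both cases
\begin{equation}\label{eq: identity}
\int\pm\big(w(x)-\bar w(y)\big)d\hat\gamma_0=\int\pm\big(w(x)-\bar w(y)\big)d\hat\gamma' .
\end{equation}
On the left we have $u-v=D\ge0$, so
\[
\pm(w-\bar w)=\max\{w,\bar w\}\big(1-e^{-D/\tau}\big)\ge\frac{\max\{w,\bar w\}}{2\tau}\min\{D,\tau\}.
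\]
Since $\e|\nabla u|\le2L\e\le\tau$, Lemma~\ref{lem: pointwise}(i) gives $\e|\nabla u|\le\min\{D,\tau\}+CS$. Multiplying by $w/\tau$, we get
\begin{equation}\label{eq: left}
\e|\nabla w|\le\pm2(w-\bar w)+\frac C\tau wS\qquad\hat\gamma_0\text{-a.e.\ on }\{x\neq\infty\}.
\end{equation}
In case (a), the same holds with $\nabla\bar w$ and $\bar w\bar S$ on $\{y\ne\infty\}$.

On the right of \eqref{eq: identity}, the integrand is nonpositive where $u\le v$. Elsewhere, Lemma~\ref{lem: pointwise}(ii) gives $0<u-v\le C(S+\bar S)\le\tau$, and the integrand equals $\min\{w,\bar w\}(e^{(u-v)/\tau}-1)$. Thus
\begin{equation}\label{eq: right}
\pm(w-\bar w)\le\frac C\tau\big(wS+\bar w\bar S\big)\qquad\hat\gamma'\text{-a.e.}
\end{equation}
Combine \eqref{eq: identity}--\eqref{eq: right} with the bounds on the densities and Lemma~\ref{lem: taylor}:
\[
\e\big(\|\nabla w\|_{L^1}+\|\nabla\bar w\|_{L^1}\big)\lesssim\frac1\tau\Big(\int_\Omega wS+\int_\Lambda\bar w\bar S\Big)\lesssim\frac{\e^2}\tau\big(\|w\|_{W^{1,1}}+\|\bar w\|_{W^{1,1}}\big).
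\]
For $\tau\ge C\e$, the gradient terms on the right are absorbed.
\end{proof}

\begin{proof}[\bf Proof of Assertions 1--3 of Theorem~\ref{th: pot}]
If $\rho\le\mu_0$ is a measure of mass at least $\theta$, the Poincar\'e inequality gives
\begin{equation}\label{eq: poincare}
\|w\|_{L^1}\lesssim\|\nabla w\|_{L^1}+\int w\,d\rho ,
\end{equation}
and likewise on $\Lambda$. Let $\tau\ge C\e$.

There is such a $\rho$ for which $w\le3$ holds $\rho$-a.e. In full transport this follows from the choice of the median. In partial transport with the sign $-$, take $\rho=\mu_0-\gamma_0^x$, for which $u=a_1\ge0$. With the sign $+$, take $\rho=\mu_0-(\gamma')^x$. This mass is matched with $\infty$ by $\hat\gamma'$, so $u\le\tau$ there by Lemma~\ref{lem: pointwise}(ii). Hence
\[
\|w\|_{L^1}\lesssim\|\nabla w\|_{L^1}+1 .
\]
In case (a), Lemma~\ref{lem: pointwise} also gives $\bar w(y)\le3w(x)$, a.e.\ for $\gamma_0$ when the sign is $+$ and for $\gamma'$ when it is $-$. Both plans have mass at least $\theta$. So \eqref{eq: poincare} on $\Lambda$ gives
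\[
\|\bar w\|_{L^1}\lesssim\|\nabla\bar w\|_{L^1}+\|w\|_{L^1}.
\]
Insert these two bounds in \eqref{eq: reverse} and take $\tau=K\e$ with $K$ large. We obtain $\|w\|_{W^{1,1}}\lesssim1$ for both signs, which is assertion 1.

The function $u$ is $2L$-Lipschitz, and $\e^n\lesssim|\Omega\cap B_\e(x)|$ for $x\in\overline\Omega$. Assertion 1 therefore gives $\e^ne^{|u(x)|/K\e}\lesssim1$, which is assertion 2.

In case (a), exchanging the source and the target gives the same bounds for $b_1-b_0$. In particular, $a_1-a_0$ and $b_1-b_0$ have $L^1$ norms $\lesssim\e$. Consider
\[
(a_1-a_0)(x)+(b_1-b_0)(y)-\kappa=\big(a_1(x)+b_1(y)+c(x,y)-\l_1\big)-D_0(x,y).
\]
This is at least $-C\e$ for $\gamma_0$-a.e.\ pair, by \eqref{eq: sharp}. It is at most $C\e$ for $\gamma'$-a.e.\ pair, since the bracket vanishes at $(\tilde x,\tilde y)$. Integrating against the two plans gives $|\kappa|\lesssim\e$. Now \eqref{eq: global} follows from \eqref{eq: phi}, because the corresponding supports are within Hausdorff distance $\e$.
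\end{proof}

\section{Motion of the data and the free boundary: Proof of Theorem~\ref{th: main}, assertions 1--3}\label{S: free}

\begin{proof}[\bf Proof of Assertion 1]
Let $\eta=\|u\|_{L^\infty(\Omega)}$ and $t>2\eta/\delta$. Let $x\in F_i$ satisfy $\dist(x,\partial\Omega)>t$, and let $j=1-i$. By \eqref{eq: slope}, $a_i(x+te)>\eta$, so $\varphi_j(x+te)>0$. If $\varphi_j(x-te)\ge0$, then \eqref{eq: slope} would give $a_j(x)>\eta$, although $a_i(x)=0$. So $\varphi_j$ changes sign on the segment $[x-te,x+te]$, and $\dist(x,F_j)<t$. We have shown that
\begin{equation}\label{eq: distb}
\distb(F_0,F_1)\le\frac2\delta\,\|u\|_{L^\infty(\Omega)} .
\end{equation}
It remains to apply assertion 2 of Theorem~\ref{th: pot}.
\end{proof}

\begin{proof}[\bf Proof of Assertions 2 and 3]
Almost everywhere on $A_0\triangle A_1$, exactly one of the $\nabla a_i$ vanishes, so $|\nabla u|\ge\delta/2$. Assertion 1 of Theorem~\ref{th: pot} then gives
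\[
|E_t|\lesssim\e\,e^{-\delta t/(2K\e)},\qquad E_t:=\{x\in A_0\triangle A_1\ |\ |u(x)|\ge\delta t/2\}.
\]
Let $\dist(x,F_0\cup\partial\Omega)>t$. If $x\in A_0\setminus A_1$, then $x-te\in A_0$, so $|u(x)|=\varphi_0(x)\ge\delta t/2$ and $x\in E_t$. If $x\in A_1\setminus A_0$, then $x+te\in A_1\setminus A_0$ and $\varphi_1(x+te)\ge\delta t/2$, so $x+te\in E_t$. The set in assertion 2 thus has measure at most $2|E_t|$.

Assertion 3 follows because $T_1-T_0=\nabla u$ on $A_0\cap A_1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor: discrete}]
The first claim follows from \eqref{eq: global}. The two measures in the second claim agree on $\{\varphi_0>0,\varphi_1>0\}$ and on $\{\varphi_0\le0,\varphi_1<0\}$. A point outside these sets can only be coupled with a point of
\[
(A_0\triangle A_1)\cup\{|\varphi_0|\le L\e\}\cup\{|\varphi_1|\le L\e\}.
\]
This set has $\mu_0$-measure $\lesssim\e$, by assertion 2 of Theorem~\ref{th: main} and \eqref{eq: strip}.
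\end{proof}

\section{Regular potentials: Proof of Theorems~\ref{th: pot} and~\ref{th: main}, assertion 4}\label{S: regular}

For regular potentials we can take $\tau$ much smaller than $\e$ and iterate. Since $a_i$ and $b_i$ have kinks on the free boundaries, we work instead with
\[
U=\varphi_1-\varphi_0,\qquad V=\psi_0-\psi^\sharp+\kappa ,
\]
and we now write $S=S[\varphi_1]$ and $\bar S=S[\psi^\sharp]$. For $\gamma_0$-a.e.\ $(x,y)$ we have $\psi_0(y)=\l_0-c(x,y)-a_0(x)$ and $\psi^\sharp(y)\ge\l_1-c(x,y)-a_1(x)$. Hence
\begin{equation}\label{eq: Vu}
V(y)\le a_1(x)-a_0(x)\qquad\gamma_0\text{-a.e.}
\end{equation}

\begin{proof}[\bf Proof of Assertion 4 of Theorem~\ref{th: pot}]
\emph{Step 1: smallness of the gradients.}
By \eqref{eq: global} and \eqref{eq: sharp}, $|U|+|V|\lesssim\e^{1/2}$ on $B$. Since $\varphi_1$ is semiconvex and $\varphi_0\in C^{1,\alpha}$,
\[
z\cdot\nabla U(x)\le U(x+z)-U(x)+C|z|^{1+\alpha}\qquad\text{for }|z|\le1 .
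\]
Take $|z|=\e^{1/4}$, and argue likewise for $V$. With $\eta=\e^{\alpha/4}$, this gives
\begin{equation}\label{eq: small}
|\nabla U|,\ |\nabla V|\lesssim\eta,\qquad S,\ \bar S\lesssim\e\eta,
\end{equation}
a.e.\ near $\overline\Omega$ and $\overline\Lambda$ respectively.

Let $1/K\le p\le\e^{-\alpha/8}$ and $\tau=\e/p$. Then $p\eta$ and $\e p^{1+1/\alpha}$ tend to $0$ with $\e$, uniformly in $p$. Put $s=L\e$ and
\[
w=e^{p(U/\e-C_0)},\qquad\bar w=e^{p(V/\e-C_0)},
\]
where the constant $C_0$ satisfies $C_0\e\ge4s+|\kappa|$.

\emph{Step 2: the strips near the free boundaries.}
Define subsets of $\Omega$ and of $\Lambda$, respectively, by
\begin{align*}
A&=\{\varphi_0>0\},&Z&=\{-s<\varphi_0\le0\},&E&=\{\varphi_0>-s,\ \varphi_1\le s\},\\
\bar A&=\{\psi_0>s\},&\bar Z&=\{0<\psi_0\le s\},&\bar E&=\{\psi_0\le s,\ \psi^\sharp\ge-s\}.
\end{align*}
(The bars do not denote closures.) We have $w\le1$ on $E$ and $\bar w\le1$ on $\bar E$. Moreover $|E|+|\bar E|\lesssim\e$. In partial transport this follows from \eqref{eq: strip}, \eqref{eq: sharp} and assertion 2 of Theorem~\ref{th: main}, on both domains. In full transport $Z,\bar Z,E,\bar E$ are empty.

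The marginals of $\gamma_0$ are $\chi\mu_0$ and $\bar\chi\nu_0$, with $\chi=1_A$ and $\bar\chi=1_{\bar A\cup\bar Z}$. Write the marginals of $\gamma'$ as $\chi'\mu_0$ and $\bar\chi'\nu_0$. By the Lipschitz bounds, $\chi'=1$ where $\varphi_1>s$, and $\bar\chi'=0$ where $\psi^\sharp<-s$. It follows that:
\begin{itemize}
\item outside $E$ we have $\chi'-\chi\ge0$, and $\chi'-\chi=1$ on $Z\setminus E$;
\item outside $\bar E$ we have $\bar\chi-\bar\chi'\ge0$, and $\bar\chi-\bar\chi'=1$ on $\bar Z\setminus\bar E$.
\end{itemize}
Let $G=\int w|\chi'-\chi|\,d\mu_0+\int\bar w|\bar\chi-\bar\chi'|\,d\nu_0$. Comparing marginals, we get
\begin{gather}
\int(w-\bar w)\,d\gamma_0+G\le\int(w-\bar w)\,d\gamma'+C\e,\label{eq: identity2}\\
\int_Zw+\int_{\bar Z}\bar w\lesssim G+\e .\label{eq: Z}
\end{gather}

\emph{Step 3: the energy inequality.}
Replace $D$ and $D_0$ by
\[
\varphi_1(x)+\psi^\sharp(y)+c(x,y)-\l_1\quad\text{and}\quad\varphi_0(x)+\psi_0(y)+c(x,y)-\l_0 ,
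\]
whose difference is $U(x)-V(y)$. The new $D$ is nonnegative when $x\in X$ and $\varphi_1(x)\ge0$, and also when $y\in\spt\nu_1$ and $\psi^\sharp(y)\ge0$. The new $D_0$ is nonnegative when $x\in\overline\Omega$ and $\varphi_0(x)\ge0$, and also when $y\in\overline\Lambda$ and $\psi_0(y)\ge0$.

Consider a pair charged by $\gamma_0$. If $x\notin E$, then $\varphi_1>0$ on $\overline{B_\e(x)}$, and the proof of Lemma~\ref{lem: pointwise}(i) applies to $U,V$. By \eqref{eq: small}, $\e|\nabla U|$ and $\e|\nabla V|$ are at most $\tau$. So \eqref{eq: left} and its analogue for $\bar w$ hold, with the sign $+$. If $x\in E$, then $w\le1$, and $\bar w\le1$ by \eqref{eq: Vu}. For these pairs $|w-\bar w|$, $\e|\nabla w|$ and $\e|\nabla\bar w|$ are at most $1$, and their total mass is $\lesssim\e$.

Consider a pair charged by $\gamma'$. Then $\psi^\sharp(y)\ge-s$. If $y\notin\bar E$, then $\psi_0(y)>0$, so $D_0(x,y)\ge0$. Also $D(\cdot,\tilde y)$ and $D(\tilde x,\cdot)$ are nonnegative, and $D(\tilde x,\tilde y)=0$. So the proof of Lemma~\ref{lem: pointwise}(ii) applies, and \eqref{eq: right} holds, because $C(S+\bar S)\le\tau$ by \eqref{eq: small}. If $y\in\bar E$, then
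\[
\varphi_1(x)\le\varphi_1(\tilde x)+s\le\l_1-c(x,y)+3s,\qquad\varphi_0(x)\ge\l_0-c(x,y)-s .
\]
Thus $w\le1$ for these pairs, and their total mass is $\lesssim\e$.

Inserting these estimates in \eqref{eq: identity2} gives
\[
\e\int_A|\nabla w|+\e\int_{\bar A\cup\bar Z}|\nabla\bar w|+G\lesssim\e+\frac1\tau\int_\Omega wS(\chi+\chi')+\frac1\tau\int_\Lambda\bar w\bar S(\bar\chi+\bar\chi').
\]
The parts of the last two integrals outside $A$ and $\bar A$ contribute at most $Cp\eta(G+\e)$, by \eqref{eq: small} and \eqref{eq: Z}. They can be absorbed.

Now let
\[
W=w\min\{1,(1+\varphi_0/s)_+\},\qquad\bar W=\bar w\min\{1,(\psi_0/s)_+\}.
\]
Then $W=w$ on $A$, $W=0$ outside $A\cup Z$, and $\e|\nabla W|\le2w$ on $Z$. The same holds for $\bar W$. Using \eqref{eq: Z} again,
\begin{equation}\label{eq: energy}
\e\big(\|\nabla W\|_{L^1}+\|\nabla\bar W\|_{L^1}\big)+G\lesssim\e+\frac p\e\Big(\int_\Omega WS+\int_\Lambda\bar W\bar S\Big).
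\end{equation}

\emph{Step 4: iteration.}
Apply Lemma~\ref{lem: taylor} to $h=\varphi_1$, taking for $h''$ the mollification of $\varphi_0$ at a scale $R\le1$. By \eqref{eq: small} we may take $\omega\lesssim\eta+R^\alpha$ and $M\lesssim1/R$. Do the same for $\psi^\sharp$. Choose $R=(c_0/p)^{1/\alpha}$, with $c_0$ a small constant. Then $p\omega$ is small, and the gradient terms coming from the lemma are absorbed in \eqref{eq: energy}. Put
\[
Q(p)=1+\int_Aw+\int_{\bar A}\bar w .
\]
By \eqref{eq: Z}, $\|W\|_{L^1}+\|\bar W\|_{L^1}\lesssim Q(p)+G$. On the right of \eqref{eq: energy}, $G$ thus appears with the small coefficient $C\e p^{1+1/\alpha}$, and it is absorbed too. We obtain
\[
\|W\|_{W^{1,1}}+\|\bar W\|_{W^{1,1}}\lesssim p^{1+1/\alpha}Q(p).
\]
With $q=1+1/n$, the Sobolev inequality gives
\[
Q(qp)\le\big(Cp^{1+1/\alpha}Q(p)\big)^q .
\]
We have $U\le u$ on $A$, and $\gamma_0^y=\nu_0$ on $\bar A$. So \eqref{eq: Vu} and assertion 1 give $Q(1/K)\lesssim1$. Iterate along $p_k=q^k/K$. Since $\sum_kp_k^{-1}\log(Cp_k^{1+1/\alpha})$ converges, we get $Q(p_*)^{1/p_*}\lesssim1$, where $p_*$ is the first $p_k$ exceeding $\e^{-\alpha/8}$.

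\emph{Step 5: conclusion.}
If $y\in\Lambda$ and $\psi_0(y)>2s$, then $\Lambda\cap B_\e(y)\subset\bar A$, and $V\ge V(y)-2s$ on this set. Hence
\[
V(y)\lesssim\e\big(1+p_*^{-1}\log(1/\e)\big)\lesssim\e .
\]
At the other points of $\Lambda$ we have $b_0\le2s$. By \eqref{eq: sharp} and $|\kappa|\lesssim\e$, it follows that $b_0\le b_1+C\e$ on all of $\Lambda$. Then \eqref{eq: phi} gives $\varphi_1\le\varphi_0+C\e$ on $B$. By symmetry, $\psi_1\le\psi_0+C\e$. Taking positive parts and using \eqref{eq: phi} once more gives the two opposite inequalities.
\end{proof}

Assertion 4 of Theorem~\ref{th: main} now follows from \eqref{eq: distb}.

\begin{proof}[\bf Proof of Corollary~\ref{cor: convex}]
We check that $\varphi_0,\psi_0\in C^{1,\alpha}(B)$. Let $\Phi=\varphi_0+\frac12|x|^2$ and $\Psi=\psi_0+\frac12|y|^2-\l_0$, so that $\Phi(x)=\max_{y\in\overline\Lambda}(x\cdot y-\Psi(y))$. By Caffarelli's theorem \cite{Ca}, $\Phi\in C^{1,\alpha}(\overline\Omega)$ and $\Psi\in C^{1,\alpha}(\overline\Lambda)$, and their gradients on these sets are mutually inverse.

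Let $y\ne y'$ in $\overline\Lambda$, and put $x=\nabla\Psi(y)$, $x'=\nabla\Psi(y')$, $\xi=(y'-y)/|y'-y|$. Fix a ball $B_r(x_*)\subset\Omega$. For $0<t<1$ let
\[
x_t=x+t(x_*+r\xi-x),\qquad x_t'=x'+t(x_*-r\xi-x').
\]
Add the inequalities $\Psi(y')\ge x_t\cdot y'-\Phi(x_t)$ and $\Psi(y)\ge x'_t\cdot y-\Phi(x'_t)$, and expand $\Phi$ at $x$ and $x'$. This gives
\[
(1-t)(x'-x)\cdot(y'-y)\ge2tr|y'-y|-Ct^{1+\alpha}.
\]
Optimizing in $t$, we get $|y'-y|^{1+1/\alpha}\lesssim(x'-x)\cdot(y'-y)$.

Suppose that $y,y'$ attain the maxima defining $\Phi(z),\Phi(z')$, for some $z,z'\in B$. Since $\Lambda$ is convex, $(z-x)\cdot(y'-y)\le0$ and $(z'-x')\cdot(y-y')\le0$. Hence $|y'-y|^{1+1/\alpha}\lesssim(z'-z)\cdot(y'-y)$, and $\Phi\in C^{1,\alpha}(B)$. The same argument applies to $\Psi$, and assertion 4 of Theorem~\ref{th: pot} completes the proof.
\end{proof}

\section{Necessity of the logarithm: Proof of Theorem~\ref{th: main}, assertion 5}\label{S: example}

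For a discrete target, the linearized problem is an electrical network on the cells of the transport map. We build a network with $N$ geometric scales, each of which adds an amount of order $\e$ to the potential. The density is chosen so that the current stays near the central row of cells.

In this section $N$ is a large even integer, $\sigma=100^{-N}$, and constants do not depend on $N$. Let $\Omega=Q\times(0,1)$ with $Q=(0,1)\times(-1,1)$, and write $x=(x',x_3)$.

\subsection{The cells}
Define $0=s_0<\dots<s_{N+1}=1$ and $-1=t_{-N-1}<\dots<t_{N+1}=1$ by $t_{-j}=-t_j$ and
\[
s_{k+1}-s_k=l_k:=100^k\sigma,\qquad t_{j+1}-t_j=2^j\sigma\qquad(0\le k,j<N).
\]
Define affine functions $\xi_k(x_1)$ and $\zeta_j(x_2)$ by $\xi_0=\zeta_0=0$ and
\[
\xi_{k+1}-\xi_k=\sigma\,\frac{2x_1-s_k-s_{k+1}}{s_{k+1}-s_k},\qquad
\zeta_{j+1}-\zeta_j=\sigma\,\frac{2x_2-t_j-t_{j+1}}{t_{j+1}-t_j}.
\]
Their slopes, and their values on $Q$, are bounded independently of $N$, by summing geometric series. Let $I$ be the set of \emph{nodes} $i=(k,j)$ with $0\le k\le N+1$, $|j|\le N+1$ and $k+j$ even. Put $\ell_i=\xi_k+\zeta_j$, and let $Q_i\subset Q$ be the cell where $\ell_i$ is the largest of these functions.

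On $[s_k,s_{k+1}]$, the difference $\xi_{h+1}-\xi_h$ is at least $\sigma$ for $h<k$, at most $-\sigma$ for $h>k$, and lies in $[-\sigma,\sigma]$ for $h=k$. So $\xi_k$ and $\xi_{k+1}$ are the largest functions in their respective parity classes. The same holds for the $\zeta_j$. Consequently, on the rectangle
\[
R_{k,j}=[s_k,s_{k+1}]\times[t_j,t_{j+1}]
\]
the maximum is attained by one of the two nodes in $\{k,k+1\}\times\{j,j+1\}$. The difference of their functions equals $\pm2\sigma$ at the corresponding corners, and it vanishes on the diagonal joining the other two corners. Thus $Q_{(k,j)}$ is a union of at most four triangles with right angle at $(s_k,t_j)$. It shares a side exactly with the cells $Q_{(k\pm1,j\pm1)}$.

Let $f$ be independent of $x_3$ and even in $x_2$. On $R_{k,j}$ with $j\ge0$, let $f=f_0$ if $k+j$ is even and $f=100f_0$ if $k+j$ is odd. The constant $f_0\in[\frac1{200},\frac12]$ is chosen so that $\mu_0=f1_\Omega\,dx$ is a probability measure.

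\subsection{The partial transport problem}
For a large constant $d$, put
\[
P_i(x)=\ell_i(x')+dx_3-\tfrac12|x|^2-\tfrac d2\quad(i\in I),\qquad P_\infty=0 .
\]
Let $G_i\subset\Omega$ be the set where $P_i$ is largest, for $i\in I\cup\{\infty\}$. The surface $\{\max_{i\in I}P_i=0\}$ is a uniformly Lipschitz graph over $Q$, with heights in $(\frac14,\frac34)$. For $i\in I$, the set $G_i$ is the part of $Q_i\times(0,1)$ above this graph.

Let $y_i=(\nabla\ell_i,d)$. For a large constant $\l$ we can write
\[
P_i(x)=\l-\tfrac12|x-y_i|^2-b(y_i)\qquad\text{with }b(y_i)\ge1 .
\]
Fix a distant point $y_*$ on the positive $x_3$-axis with $\frac12|x-y_*|^2>\l$ on $\overline\Omega$. Set $b(y_*)=0$ and
\[
\nu_0=\nu_1=\sum_{i\in I}\mu_0(G_i)\,\delta_{y_i}+\mu_0(G_\infty)\,\delta_{y_*}.
\]
Sending $G_i$ to $y_i$ for $i\in I$ gives a solution, with $a=\max_{i\in I\cup\{\infty\}}P_i$ and mass in $[\frac14,\frac34]$. Its free boundary $F_0$ is the graph above. The constants in Assumptions~\ref{as: main} and~\ref{as: sep} are independent of $N$.

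\subsection{The network}
If $G_i$ and $G_{i'}$ share a face $\Sigma_{ii'}$, where $i,i'\in I\cup\{\infty\}$, let
\[
C_{ii'}=\int_{\Sigma_{ii'}}\frac{f}{|\nabla(P_i-P_{i'})|}\,d\mathcal H^2,\qquad(\mathcal Lz)_i=\sum_{i'}C_{ii'}(z_i-z_{i'}).
\]
For the face above the diagonal of a rectangle $R$, we have
\begin{equation}\label{eq: cond}
C_{ii'}=H\,\frac{|R|}{2\sigma}\,f|_R,\qquad H\in[\tfrac14,\tfrac34],
\end{equation}
where $H$ is the mean height of the face. Also $C_{i\infty}\le C|Q_i|$.

The network is connected. Let $z$ solve
\[
(\mathcal Lz)_{(k,0)}=l_k\quad(k<N\text{ even}),\qquad z_{(N,0)}=0,
\]
with $\mathcal Lz=0$ at all other nodes except the sink $(N,0)$. By the minimum principle, $z\ge0$. Each edge carries a current at most $\sum_{k<N}l_k\le1$ and has conductance at least $e^{-CN}$. Since there are $O(N^2)$ nodes, $z\le e^{CN}$.

\begin{lemma}\label{lem: network}
We have $z_{(0,0)}\ge N/C$.
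\end{lemma}

\begin{proof}
Put $\underline z_{(k,j)}=N-k-2|j|$ and $\underline z_\infty=0$. Let $I_0$ be the set of nodes where $\underline z>0$.

Consider $i=(k,j)\in I_0$ with $j\ge1$. Its edges to row $j+1$ lie over $R_{k,j}$ and, if $k\geq1$, over $R_{k-1,j}$. By \eqref{eq: cond}, their total conductance is at most $\frac34f_02^jl_k$, and $\underline z_i-\underline z_{i'}\le3$ along them. Along the edges to row $j-1$ we have $\underline z_i-\underline z_{i'}\le-1$. The one over $R_{k,j-1}$ has conductance at least $\frac{25}4f_02^jl_k$. Finally, $C_{i\infty}\underline z_i\le CN\sigma2^jl_k$. For large $N$ we conclude that $(\mathcal L\underline z)_i\le0$. By symmetry the same holds for $j\le-1$.

At a node $(k,0)\in I_0$, the total conductance to other nodes of $I$ is at most $Cl_k$, and so $(\mathcal L\underline z)_{(k,0)}\le C_1l_k$. Therefore $\mathcal L(C_1z-\underline z)\ge0$ on $I_0$, while $C_1z-\underline z\ge0$ outside $I_0$. The minimum principle gives $C_1z_{(0,0)}\ge N$.
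\end{proof}

\subsection{The perturbation}
Let $\e=e^{-C_2N}$, where $C_2$ is large compared with the constants in all the bounds $e^{\pm CN}$ of this section. Put
\[
\tilde P_i=P_i+\e(z_i-z_\infty),\qquad i\in I\cup\{\infty\},
\]
and let $\tilde G_i$ be the corresponding cells.

All side lengths and angles of the cells, and all the gradients $|\nabla(P_i-P_{i'})|$ for $i\ne i'$, are at least $e^{-CN}$. So the faces move by at most $\e e^{CN}$. Outside an $\e e^{CN}$-neighbourhood of the edges of the faces, which has volume at most $\e^2e^{CN}$, only two functions compete and $f$ is constant across the displacement. There the face $\Sigma_{ii'}$ is replaced by the level set $\{P_{i'}-P_i=\e(z_i-z_{i'})\}$. The coarea formula gives
\begin{equation}\label{eq: masses}
\mu_0(\tilde G_i)-\mu_0(G_i)=\e(\mathcal Lz)_i+r_i,\qquad|r_i|\le\e^2e^{CN},\qquad\sum_ir_i=0 .
\end{equation}

We restore the masses by transfers between adjacent cells. Send the excesses $\e l_k$ to the sink along the path
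\[
(0,0),\ (1,1),\ (2,0),\ (3,1),\ \dots,\ (N,0).
\]
The face over $R_{k,0}$ has area at least $l_k/4$, and it carries a mass at most $\e\sum_{h\le k}l_h\le2\e l_k$. Redistribute the errors $r_i$ along a spanning tree. By the choice of $C_2$, the total mass to be passed through any face $\Sigma_{ii'}$ is at most $C\e\,\mathcal H^2(\Sigma_{ii'})$.

On each displaced face, choose a central patch containing a fixed fraction of its area, at distance at least $e^{-CN}$ from the other faces and from $\partial\Omega$. Since $f\ge\frac1{200}$, the required mass can be taken from a layer of thickness at most $C\e$ next to this patch. Translate that layer across the face by a distance at most $C\e$. The layers are disjoint. We obtain an absolutely continuous probability measure $\mu_1$ with
\[
W_\infty(\mu_0,\mu_1)\le C\e,\qquad\mu_1(\tilde G_i)=\mu_0(G_i)\quad\text{for all }i\in I\cup\{\infty\}.
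\]
Sending $\tilde G_i$ to $y_i$ for $i\in I$ therefore gives a solution for $(\mu_1,\nu_1)$, with the same $m$ and $\l$. Its potential is $\max_{i\in I\cup\{\infty\}}\tilde P_i$.

\begin{proof}[\bf Proof of Assertion 5]
By Lemma~\ref{lem: network} and $z_{(N,0)}=0$, one of the nodes $i=(0,0)$, $i=(N,0)$ satisfies $|z_i-z_\infty|\ge N/C$. Choose $x'\in Q_i$ at distance at least $e^{-CN}$ from $\partial Q_i$. Above $x'$, the heights of $F_0$ and $F_1$ differ by at least $N\e/C$. Both free boundaries are uniformly Lipschitz graphs, and the point of $F_0$ above $x'$ is at distance much larger than $N\e$ from $\partial\Omega$. Hence
\[
\distb(F_0,F_1)\ge\frac{N\e}C=\frac{\e\log(1/\e)}{CC_2}.
\]
Replacing $\e$ by $C\e$ and letting $N\to\infty$ completes the proof.
\end{proof}

By \eqref{eq: distb}, the same example shows that assertion 2 of Theorem~\ref{th: pot} is sharp.

\begin{thebibliography}{99}

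\bibitem{Be} R.~J. Berman, \emph{Convergence rates for discretized Monge--Amp\`ere equations and quantitative stability of optimal transport}, Found. Comput. Math. 21 (2021), 1099--1140.

\bibitem{Ca} L.~A. Caffarelli, \emph{Boundary regularity of maps with convex potentials}, Comm. Pure Appl. Math. 45 (1992), 1141--1151.

\bibitem{CM} L.~A. Caffarelli and R.~J. McCann, \emph{Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems}, Ann. of Math. 171 (2010), 673--730.

\bibitem{CDM} G. Carlier, A. Delalande and Q. M\'erigot, \emph{Quantitative stability of the pushforward operation by an optimal transport map}, Found. Comput. Math. (2025).

\bibitem{CLW} S. Chen, J. Liu and X.-J. Wang, \emph{$C^{2,\alpha}$ regularity of free boundaries in optimal transportation}, arXiv:1911.10503.

\bibitem{CGLWZ} G. Cui, C. Gu, N.~Q. Le, L. Wang and B. Zhou, \emph{Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization}, arXiv:2610.02071.

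\bibitem{DK} G. D\'avila and Y.-H. Kim, \emph{Dynamics of optimal partial transport}, arXiv:1508.02673.

\bibitem{DM} A. Delalande and Q. M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. 172 (2023), 3321--3357.

\bibitem{Fi} A. Figalli, \emph{The optimal partial transport problem}, Arch. Ration. Mech. Anal. 195 (2010), 533--560.

\bibitem{Fo} W. Ford, \emph{Quantitative stability, coercivity and uniqueness of optimal transport plans}, arXiv:2609.35574.

\bibitem{GS} N. Garc\'ia Trillos and D. Slep\v{c}ev, \emph{On the rate of convergence of empirical measures in $\infty$-transportation distance}, Canad. J. Math. 67 (2015), 1358--1383.

\bibitem{HZ} B.-X. Han and Z.-N. Zhu, \emph{The coupled Bochner method in optimal transport}, arXiv:2611.40681.

\bibitem{In} E. Indrei, \emph{Free boundary regularity in the optimal partial transport problem}, J. Funct. Anal. 264 (2013), 2497--2528.

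\bibitem{LMa} C. Letrouit and T. Manole, \emph{Sharp stability of Brenier potentials and its link to Poincar\'e inequalities}, arXiv:2610.37659.

\bibitem{LM} C. Letrouit and Q. M\'erigot, \emph{Gluing methods for quantitative stability of optimal transport maps}, arXiv:2411.04908.

\bibitem{LN} W. Li and R.~H. Nochetto, \emph{Quantitative stability and error estimates for optimal transport plans}, IMA J. Numer. Anal. 41 (2021), 1941--1965.

\bibitem{Lo} G. Loeper, \emph{On the regularity of the polar factorization for time dependent maps}, Calc. Var. Partial Differential Equations 22 (2005), 343--374.

\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{OA} OpenAI, \emph{Sharp one-third stability of Brenier maps}, preprint (2026), github.com/openai/math.

\bibitem{WW} S. Wang and X. Wang, \emph{Quantitative stability of optimal transport via regularization}, arXiv:2610.09640.

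\end{thebibliography}

\end{document}
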